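\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\stat}[2]{\vspace{2mm}\noindent{\bf #1.} {\it #2}\vspace{2mm}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\bigcirc$\vspace{2mm}}
\newcommand{\step}[1]{\vspace{2mm}\noindent{\it #1.}}

\begin{document}

\title{\bf No steady flow past a semi-infinite rectangular hull\\ has a monotone free surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free-boundary problem for a steady two-dimensional gravity flow of deep water past a semi-infinite hull with flat bottom and vertical face is studied. It is proved that, for every Froude number, the free surface issuing from the stagnation point on the face has a trough, provided its slope is bounded. For monotone profiles, this settles the 1977 conjecture of Vanden-Broeck and Tuck that such a hull admits neither a waveless stern flow nor a splashless bow flow. The earlier evidence was numerical, or formal and confined to low speeds.
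\end{abstract}

\section{Introduction}

This paper deals with the steady irrotational flow of deep water past a semi-infinite hull that has a flat bottom and a vertical face. The free surface meets the face at a stagnation point. This is the basic model of the flow near the stern of a wide ship. Reversing the velocity gives a model of the bow, ahead of which no waves are allowed. Thus a bow flow without a splash is the same thing as a stern flow without waves.

The first terms of the low-speed expansion, found by Dagan and Tulin \cite{DT}, show no waves, but the expansion diverges \cite{VST}. Vanden-Broeck and Tuck \cite{VT} conjectured on numerical grounds that a hull with a single corner always makes waves; for computations with other shapes see \cite{FT}. The strongest support is due to Trinh, Chapman and Vanden-Broeck \cite{TCV}, who derived an exponentially small wave amplitude in the low-speed limit by formal asymptotics (see also \cite{TC}). To our knowledge, no proof has been given for any Froude number. The non-existence theorems for solitary waves \cite{IT,KLW} concern flows without a body.

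Our aim is to prove the conjecture for the rectangular hull and all Froude numbers, in the class of monotone profiles. Profiles that oscillate and then flatten out are not covered (see \S4).

One of our estimates follows the idea by which Kozlov and Kuznetsov \cite{KK} excluded small waves on a shear flow with still free surface. Bernoulli's equation equates the depression below the still level to half the squared normal derivative of the stream function. A Rellich-type identity bounds the latter by interior quantities, and this leaves no room for waves. In our problem the surface is still at the stagnation point, and a bound of this kind helps to show that no wave accumulates at this point (lemmas 1 and 3). Bernoulli's equation, continued into the complex domain, becomes an ordinary differential equation. We show that the solution coming from the stagnation point and the one coming from infinity cannot both describe the free surface.

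Continuation of a gravity free surface by a differential equation goes back to Lewy \cite{Le}, and sign properties of the continuation were used for Stokes waves in \cite{Pl,PT}. A precedent for excluding monotone solutions beyond all orders by complex continuation is \cite{AM}. The curve in step 3 of \S3 is modelled on the Stokes line of \cite{TCV}.

\subsection{Statement of the problem}

Velocities are scaled to the speed $U$ of the stream, and lengths to $U^2/g$, where $g$ is the acceleration due to gravity. The origin $O$ is the stagnation point, and so the undisturbed level is $y=-1/2$. The hull is $\{x\le0,\ y\ge-L\}$, with corner $K=(0,-L)$. Its draught is $H=L-1/2>0$, and the Froude number is $H^{-1/2}$. The free surface $\Gamma$ is the graph $y=\eta(x)$, $x>0$, and the water occupies
\[ D=\{x\le0,\ y<-L\}\cup\{x>0,\ y<\eta(x)\}. \]
The velocity is $(\psi_y,-\psi_x)$, where
\begin{eqnarray}
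&&\nabla^2\psi=0,\ \ \psi<0\ \mbox{ in } D,\qquad \psi=0\ \mbox{ on }\partial D;\label{p1}\\
&&|\nabla\psi|^2+2\eta=0\ \mbox{ on }\Gamma;\label{p2}\\
&&\nabla\psi\to(0,1)\ \mbox{ as } y\to-\infty.\label{p3}
\end{eqnarray}

\subsection{Assumptions and the result}

We suppose that $\eta\in C[0,\infty)\cap C^1(0,\infty)$ is bounded and $\eta(0)=0$. Also, $\psi\in C(\bar D)\cap C^1(\bar D\setminus\{O,K\})$, and $\nabla\psi$ is bounded outside a compact set. No rate of decay and no asymptotics at $O$ are prescribed.

\stat{Theorem 1}{Let $H>0$ be arbitrary, and let $(\psi,\eta)$ solve \eqref{p1}--\eqref{p3} with $|\eta'|\le B$ for some $B$. Then $\eta$ is not monotone. In particular, it has a local minimum on $(0,\infty)$.}

Since $\eta\le0=\eta(0)$, a monotone profile is non-increasing. In \S\S2 and 3 we assume that $-B\le\eta'\le0$ and derive a contradiction.

\section{Auxiliary assertions}

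\subsection{The problem in the potential plane}

We have $\eta<0$ for $x>0$, since otherwise $\psi$ has zero Cauchy data on an arc. By Lewy's theorem \cite{Le}, a gravity free surface is analytic where the speed is positive, and $\psi$ extends harmonically across it. For $s>0$ the bounded harmonic function $\psi(x,y-s)-\psi(x,y)$ is negative on $\partial D$, whence $\psi_y>0$ in $D$.

Let $z=x+iy$. The complex potential $w=\phi+i\psi$ with $w(O)=0$ maps $D$ conformally onto the lower half-plane. We write $w(K)=-\kappa$ and
\[ W=\D w/\D z=q\E^{-i\theta},\qquad|\theta|<\pi/2. \]
The boundary value $\Theta(\phi)$ of $\theta$ is $0$ for $\phi<-\kappa$, $\pi/2$ for $-\kappa<\phi<0$, and $\arctan\eta'\le0$ for $\phi>0$. On $\Gamma$, equation \eqref{p2} gives
\begin{equation}(q^3)_\phi=-3\sin\Theta,\qquad\theta_\psi=q^{-3}\sin\Theta.\label{ber}\end{equation}
Hence $q$ is non-decreasing on $\Gamma$, and $\Theta$ is integrable because $q$ is bounded there. Schwarz's formula and \eqref{p3} yield
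\begin{equation}W^2=\frac{w}{w+\kappa}\,\E^{2I(w)},\qquad I(w)=\frac1\pi\int_0^\infty\frac{\Theta(s)\,\D s}{s-w}.\label{rep}\end{equation}

\stat{Lemma 1}{Uniformly in $\bar D$, we have $W\to1$ as $z\to\infty$, and $W/z\to c>0$ as $z\to0$.}

\pf Since $\Re I(-it)\le0$, we have $|W(-it)|\le(t/\kappa)^{1/2}$ for $t>0$. Poisson's formula for the positive harmonic function $\Re W$ gives
\[ \int_{t<\phi<2t}(\partial_n\psi)^2\,\D x=\int_t^{2t}q\cos\Theta\,\D\phi\le5\pi t\,\Re W(-it)\le Ct^{3/2}. \]
This is the counterpart of the normal-derivative estimate in \cite[Lemma 1]{KK}. As $q$ is monotone and the slope is bounded, $q\le C\phi^{1/2}$ on $\Gamma$. Then \eqref{ber} gives $\int_0^t|\Theta|\,\D s\le Ct^{3/2}$, and so the integral $I(0)$ converges.

Next, $I(t\,\cdot)\to I(0)$ in $L^2_{loc}(0,\infty)$ as $t\to0$. To see this, split the integral at $s=Nt$ with $N$ large. The first part tends to zero because the Hilbert transform is bounded in $L^2$. The second differs from $\pi^{-1}\int_{Nt}^\infty s^{-1}\Theta\,\D s$ by $O(1/N)$. By monotonicity of $q$, it follows that $q\phi^{-1/2}\to c_1=\kappa^{-1/2}\E^{I(0)}$ on $\Gamma$ as $\phi\to0$.

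Let $\phi$ tend to $0$ or $\infty$, and put $\ell=q^3(\phi)$. On $(\phi-2\ell,\phi+2\ell)$ we have $|\theta_\psi|\le C/\ell$, and $\theta$ is bounded. By the local estimate for the Neumann problem, the functions $\Theta(\phi+\ell\,\cdot)$ are uniformly H\"older continuous on $[0,1]$. By \eqref{ber}, the mean of $|\sin\Theta|$ over $(\phi,\phi+\ell)$ equals $[q^3(\phi+\ell)/q^3(\phi)-1]/3$, which tends to zero. Hence $\Theta\to0$ at both ends of $\Gamma$.

Thus the boundary values of $I$ are continuous at $0$ and have limits at $\pm\infty$. These limits vanish, since $I$ belongs to the Hardy space $H^2$. Being the Poisson integral of its boundary values, $I$ has the same limits in the closed half-plane. So $W\to1$ at infinity and $W\sim c_1w^{1/2}$ at $0$. Integrating $\D z=\D w/W$, we get $c=c_1^2/2$.\eop

\stat{Lemma 2}{{\rm(i)} In $D$ we have $\theta<\pi/4$ for $\phi\ge0$. Moreover, $\theta>0$ if $\phi\le0$, and also if $|\psi|$ is large and $|\phi|\le|\psi|$.

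{\rm(ii)} At every zero of $\theta$ in $D$ we have $\theta_y<0$.

{\rm(iii)} Near a zero of $\theta$ on $\Gamma$, we have $\theta>0$ in a sector about the downward vertical.}

\pf By \eqref{rep}, $\theta$ does not exceed half the angle that $(-\kappa,0)$ subtends at $w$. This gives the first claim.

The function $y-\psi$ is $o(|w|)$ and is bounded on the real axis. Hence $y_\phi=q^{-1}\sin\theta$ is the Poisson integral of the boundary measure $\D y$, whose total mass is $H$. Comparing this with the Poisson integral for $\theta$ as $w\to-i\infty$, we find that $\int\Theta\,\D\phi=H$. So $\pi|w|^2\theta/|\psi|\to H>0$ as $w\to\infty$ with $|\phi|\le|\psi|$.

The rest is a variation-diminishing argument (cf. \cite{Ka}). Fix $\phi$, and put $k(r)=\Theta(\phi+r)+\Theta(\phi-r)$, $m(r)=\int_0^rk$ and $\mu=\psi^2$. Then $m(\infty)=H$ and
\[ \frac{\pi\theta}{|\psi|}=\int_0^\infty\frac{k(r)\,\D r}{r^2+\mu}=\int_0^\infty\frac{2r\,m(r)\,\D r}{(r^2+\mu)^2}. \]
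If $\phi\le0$, then $k$ is first non-negative and afterwards non-positive, because $|\Theta|<\pi/2$ on $\Gamma$. So $m\ge0$ and $\theta>0$.

If $\phi>0$, then $k>0$ on $(\phi,\phi+\kappa)$ and $k\le0$ elsewhere. So $m$ changes sign once, from minus to plus, at some $r_0$. The $\mu$-derivative of $(r_0^2+\mu)/(r^2+\mu)$ has the sign of $r-r_0$. Therefore $(r_0^2+\mu)^2\theta/|\psi|$ has positive $\mu$-derivative. At a zero of $\theta$ this gives $\theta_y=q\theta_\psi<0$.

At a zero on $\Gamma$ we have $\theta_\psi=0$ by \eqref{ber}, and so $\theta>0$ on the equipotential below it. Again by \eqref{ber}, the leading Taylor term of $\theta$ at such a point $w_1$ is a multiple of $\Re(w-w_1)^n$. Here $n$ is even because $\Theta\le0$. This term does not vanish on the vertical, which proves (iii).\eop

\stat{Corollary 1}{If a $C^1$-curve leaves a zero of $\theta$ vertically downwards, and this zero lies in $D$, on $\Gamma$ or on the open bottom, then $\theta>0$ on an initial part of the curve.}

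\subsection{Reformulation as a differential equation}

Put $F(z)=\int_0^zW^2\,\D z$. That $W^2\D z$ is closed is the complex form of Rellich's identity. On $\Gamma$, Bernoulli's equation gives
\begin{equation}\D F=q^2\,\D\bar z=i(z-\bar z)\,\D\bar z.\label{rel}\end{equation}
Its real part, $(\partial_n\psi)^2\D x=-2\eta\,\D x$, is the relation exploited in \cite{KK}.

Since $q=O(|z-K|^{-1/3})$ near $K$, the function $q^2$ is locally integrable along the hull. So $F$ maps the bottom onto a horizontal ray ending at a point $F(K)$ of the positive imaginary axis. It maps the face onto the segment from $F(K)$ to $0$, and $\Gamma$ onto a graph over the positive real axis. Also $F\sim z$ at infinity. By the argument principle, $F$ maps $D$ conformally onto the domain $G$ below this curve. Note that {\it every point vertically below a point of $G$ belongs to $G$}.

The inverse map $z=Z(F)$ satisfies $|Z|\le C(1+|F|)$. It extends holomorphically across every point of $\partial G$ except $0$. At $F(K)$ this follows by reflection in the two sides of the right angle, and $Z'(F(K))=0$.

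Replacing $\bar z$ in \eqref{rel} by an independent variable $S=X-ih$, we obtain
\begin{equation}\frac{\D F}{\D S}=Q,\qquad Q=a+ib=i\,(Z(F)-S).\label{ode}\end{equation}
Thus $b=x-X$ and $a=-y-h$. From now on, a {\it solution} is a holomorphic solution of \eqref{ode}. Where $Q\ne0$ one may use $z$ as the variable, and then
\begin{equation}\frac{\D Q}{\D z}=i\Big(1-\frac{W^2}{Q}\Big),\qquad S=z+iQ.\label{odez}\end{equation}
By \eqref{rel}, one solution near $\Gamma$ has $S=\bar z$, that is, $Q=q^2$ and $h=\eta(X)$, on $\Gamma$. We call it {\it genuine}; its $S(z)$ is the Schwarz function of $\Gamma$. Every solution satisfies
\begin{equation}F_h=b-ia,\qquad a_h=b_X=\Re\frac{Q}{W^2}-1,\qquad b_h=\frac{a\sin2\theta+b\cos2\theta}{q^2}.\label{der}\end{equation}
A solution is {\it admissible} on a set if $z\in D$ and $b<0$ there. Its restriction to a segment $X={\rm const}$ is called a {\it front}. In the $S$-plane, `above' means larger $h$ and `left' means smaller $X$.

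\subsection{Three lemmas}

The first of these lemmas says that neither end of $\Gamma$ carries a wave.

\stat{Lemma 3}{Equation \eqref{odez} has solutions $Q_0$ and $Q_\infty$, defined near $O$ and near infinity in $\bar D$, such that $Q/W^2\to1$ at these points. Both are genuine on $\Gamma$ and have $b<0$ in $D$. Moreover, $Q_\infty$ has $b<0$ on the bottom. As a function of $w$, $Q_0$ is holomorphic at $0$, is real for real $w$, and has positive derivative at $0$.}

\pf Put $T=z$ near infinity and $T=-1/(c^2z)$ near $O$, and let $V=\D z/\D T$. By lemma 1, $e=W^2/V-1\to0$ as $T\to\infty$. For large $R$, the part $|T|>R$ of the image of $\bar D$ lies in $\Im T\le0$ and contains the downward ray from each of its points. (Near $O$ the image of $\Gamma$ is asymptotically horizontal.) Along these rays $|V|$ does not increase.

Let $Mf(T)=\int_0^\infty\E^{-s}f(T-is)\,\D s$, so that $(Mf)_T=i(Mf-f)$. Then $Q=V(1+p)$ solves \eqref{odez} if
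\[ p=\frac{MV}{V}-1+\frac1V\,M\Big[V\,\frac{e+p^2}{1+p}\Big]. \]
Here $MV/V\to1$. For large $R$ the right-hand side is a contraction on the set of functions that are holomorphic, continuous up to the boundary and satisfy $|p|\le1/8$. The fixed point tends to zero as $T\to\infty$. On the face, which is a vertical ray in the $T$-plane, the iterates are real.

On $\Gamma$ put $\Delta=q^2-Q$ and $\delta=\Delta/q^2$. Equation \eqref{odez} gives $\D\Delta=i\Delta\,\D\bar z/Q$. If $\Delta\not\equiv0$, then $\Delta$ has no zeros and $\D Q=i\,\D z-q^2\,\D\log\Delta$. Since $\D y=-q\,\D q$, the real part of this equality is
\[ \D\,(\log|\delta|-\Re\delta)=-(3-2\Re\delta)\,\D\log q. \]
At each end $\delta\to0$, and so $\log|\delta|-\Re\delta\to-\infty$. This is impossible near $O$, where this function is non-increasing in $x$. It is also impossible near infinity, where $\log q$ has finite variation. Hence both solutions are genuine.

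Now $Q_0$ is real on both sides of $w=0$ and $Q_0\sim c_1^2w$. The assertions about $Q_0$ follow by reflection. For $Q_\infty$ we have $a>0$ and
\[ b_y=-q^2|Q|^{-2}(a\sin2\theta+b\cos2\theta). \]
By lemma 2, on a vertical line $\theta$ has at most one zero, and is positive below it and negative above it. Integrating upwards from $y=-\infty$ where $\theta\ge0$, and downwards from $\Gamma$ where $\theta<0$, we get $b<0$. By lemma 2(i), the latter case occurs only for large $x$.\eop

\stat{Lemma 4}{Let a solution have $b=0$ at $S_0$, with $z(S_0)$ in $D$, on $\Gamma$ or on the open bottom. In terms of the values of $\theta$ and $a$ at $S_0$, we have $b>0$

{\rm(a)} just above $S_0$, if $\theta\ge0$ and $a>0$, or if $\theta<0$ and $a\le0$;

{\rm(b)} just below $S_0$, if $\theta\ge0$ and $a<0$, or if $\theta<0$ and $a\ge0$;

{\rm(c)} just to the left of $S_0$, if $a=0$. This also holds when $z(S_0)=K$.}

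\pf The last formula \eqref{der} is a linear equation for $b$. So it suffices to check that $a\sin2\theta$ is positive just above $S_0$ in case (a), and negative just below $S_0$ in case (b). If $a=0$, this follows from $a_h=-1$. If $\theta=0$, then $z_h=-ia/q^2$ is vertical and corollary 1 applies. Otherwise it is obvious. In case (c) we have $b_X=-1$.\eop

\stat{Lemma 5}{A solution admissible in a half-disc $N=\{|S-S_0|<\rho,\ X<X_0\}$ extends to an admissible solution near $S_0$.}

\pf By Gronwall's inequality $F$ is bounded. So $F\in C^1(\bar N)$, and $b\le0$ in $\bar N$.

Suppose that $b(S_0)=0$, so that $z_0=z(S_0)$ has abscissa $X_0$. If $X_0>0$, then $z_0\in D\cup\Gamma$. If $X_0\le0$, then $x<X<0$ in $N$, and $z_0$ lies in $D$ or on the closed bottom. In either case the solution extends to $S_0$. Lemma 4 gives a contradiction unless $z_0=K$ and $a\ne0$. In that case, uniqueness shows that the front $X=0$ runs along the line $\Re F=0$, on which $Z$ is imaginary. So it contains points of the open face. These are not limits of points of $D\cap\{x<0\}$, which is again a contradiction.

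Thus $\Re F_h=b<0$ at $S_0$. For $X$ slightly less than $X_0$, the front therefore contains a point $S$ near $S_0$ with $F(S)-F(S_0)=i\nu$, $\nu$ real. Dividing by $Q(S_0)$ and taking real parts, we get
\begin{equation}X-X_0=\nu\,\big(b\,|Q|^{-2}+o(1)\big),\label{up}\end{equation}
and so $\nu>0$. Hence $F(S_0)$ lies below a point of $G$, and thus in $G$.\eop

\stat{Corollary 2}{Let a solution be admissible for $h_-(X)<h<h_+(X)$, $X<X_0$, where $h_\pm$ are continuous up to $X_0$. Then it is admissible near each inner point of the limiting front. So only the two ends of this front can obstruct an admissible continuation past $X_0$.}

\section{Proof of theorem 1}

We continue $Q_\infty$ and $Q_0$ until their fronts cross, and follow the crossing to $\Gamma$. There the first solution turns out not to be genuine. We then show that it must be genuine. Along the bottom, \eqref{odez} reads
\begin{equation}a_x=-\frac{q^2b}{|Q|^2},\qquad b_x=1-\frac{q^2a}{|Q|^2},\qquad X_x=\frac{q^2a}{|Q|^2}.\label{bot}\end{equation}

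\step{Step 1: the solution coming from infinity} For $Q_\infty$ we have $\D S/\D z\to1$ and $S-z\to i$. Hence, for large $R$, it defines a solution $F_2(S)$ that is admissible and has $a>0$ on three sets: for $h\ge R$; for $X\ge R$, $h>\eta(X)$; and above the image of the bottom for $X\le-R$. We call their union the {\it far region}.

Continue this solution to the right along the bottom. While $b<0$, equations \eqref{bot} show that $a>1$, that $X$ increases and that $Q$ is bounded. The image of the bottom is then a graph $h=h_2(X)$. Fronts leave it into $G$ because $\Im F_h=-a<0$. By corollary 2, $F_2$ is admissible above this graph.

A first zero of $b$ on the open bottom is excluded by lemma 4(a). A zero at $K$ is excluded as in the proof of lemma 5. Hence $b<0$ on the closed bottom, and $X=-b>0$ at $K$.

\step{Step 2: the solution coming from $O$} On the face, $\sigma=-Q_0$ satisfies $\sigma'=q^2/\sigma-1$, where the prime stands for $\D/\D|y|$. Near $O$ we have $\sigma'>0$ by lemma 3. Since $\theta$ attains its maximum on the face, Hopf's lemma gives $q'>0$ there. At a first zero of $\sigma'$ we would have $\sigma''=2qq'/\sigma>0$, which is absurd. So $0<Q/W^2<1$ on the whole face, and $Q(K)$ is finite and negative. The image of the face is a segment of the line $X=0$.

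Continue this solution, denoted by $F_1$, from $K$ to the left along the bottom. By \eqref{bot}, $a<0$ and $b<0$ there, and $X$ increases from $0$. The image of the bottom is a graph $h=h_1(X)>0$.

For small $X>0$, the solution $F_1$ is admissible for $\eta(X)<h<h_1(X)$. Near $O$ this follows from lemma 3 and $\D S/\D z\to1$. Along the face, it follows from $x_X=Q/W^2>0$ and $b_X<0$. At $K$, it follows from $F_X=Q<0$ and $b_X=-1$.

We now increase $X$ using corollary 2. The upper end is no obstacle, since $\Im F_h>0$ and $b<0$ there. At the lower end $F_1$ is genuine. If $\eta'(X)<0$, then $\Im F_h<0$ and $b_h<0$ there, so this end is no obstacle either. A front of positive length with $\eta'(X)=0$ cannot be reached. Indeed, as $q$ is monotone, $Q-q^2(X,\eta(X))$ would have a zero of odd order at least three at its lower end. Then $b$ would take positive values in the adjacent quarter-disc, where $F_1$ is already admissible.

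Regard $X$ as a function on the bottom for each of the two solutions. For $F_1$ it is positive and vanishes at $K$. For $F_2$ it is positive at $K$ and tends to $-\infty$ as $x\to-\infty$. So at some point of the open bottom both functions take the same value $X_0>0$. There the two solutions have the same $z$ and the same $b<0$, whereas $a_1<0<a_2$. We keep $F_1$ and $F_2$ only for $X\le X_0$.

\step{Step 3: following the crossing} Starting from this point, solve the system
\begin{equation}\dot S_1=iQ_2,\qquad\dot S_2=iQ_1,\qquad\dot F=iQ_1Q_2,\qquad Q_j=i\,(Z(F)-S_j),\label{pair}\end{equation}
where the dot denotes $\D/\D\lambda$. Each pair $(S_j,F)$ moves along a solution of \eqref{ode}, and $S_1-S_2$ decays like $\E^{-\lambda}$. Hence $S_j=X-ih_j$ and $Q_j=a_j+ib$ with common $X$ and $b$, and
\[ h_1-h_2=a_2-a_1=\gamma\E^{-\lambda}>0,\qquad\dot X=-b,\qquad\dot h_1=-a_2. \]
At $\lambda=0$ we have $\Im\dot F=a_1a_2-b^2<0$, so the crossing enters $G$. Since $a_1<0<a_2$, the adjacent parts of both fronts lie lower still.

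Let $[0,\lambda^*)$ be the maximal interval on which the following holds: for $\lambda>0$ we have $z\in D$, $b<0$ and $h_1>\eta(X)$; the solution $F_1$ is admissible for $\eta(X)<h\le h_1$; and $F_2$ is admissible for $h\ge h_2$. By corollary 2 and step 2, $\lambda^*>0$.

On this interval $X<R$. Otherwise both fronts would be parts of one front of the far region, on which $\Im F$ is strictly monotone, and this contradicts $h_1\ne h_2$. Also $\dot h_1<0$ whenever $h_2\ge R$. So $S_1$ and $S_2$ are bounded, and $F$ is bounded by Gronwall's inequality along the front of $F_1$.

Suppose that $\lambda^*=\infty$. Then $b$ is integrable in $\lambda$, and
\[ \Re\dot F=-b\,(a_1+a_2),\qquad\Im\dot F=\tfrac14(a_1+a_2)^2-b^2-\tfrac14\gamma^2\E^{-2\lambda}. \]
As $F$ is bounded, it converges, and $Q_1$, $Q_2$ are square integrable. They are also uniformly continuous, and so tend to zero. Thus $S_1$ and $S_2$ have a common limit $S^*$, at which $x=X>0$. It lies above the curve $h=\eta(X)$, because the genuine solution has $Q\ne0$ there. Near $S^*$ both $F_1$ and $F_2$ coincide with the solution passing through the limit point. Since $h_1>h_2$, every point just to the left of $S^*$ lies where $F_1$ or $F_2$ is admissible. This contradicts lemma 4(c).

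So $\lambda^*<\infty$, and all quantities have limits, with $a_1<a_2$. We claim that $h_1=\eta(X)$ at $\lambda^*$. Suppose not.

If $b<0$ at $\lambda^*$, recall that $\Re F$ decreases strictly in $h$ on both fronts. Joined at the crossing, they form a graph over an interval of the real axis. For $\lambda$ close to $\lambda^*$, one of them therefore contains a point near its end at which $F-F(\lambda^*)$ is imaginary. By \eqref{up}, this point lies above $F(\lambda^*)$, and so $F(\lambda^*)\in G$. Corollary 2 and step 2 now allow us to continue past $\lambda^*$, which is a contradiction.

If $b=0$ at $\lambda^*$, then $x=X>0$. We have $b\le0$ just below $S_1$ for $F_1$, and just above $S_2$ for $F_2$. If $\theta\ge0$, lemma 4 gives $a_1\ge0\ge a_2$, which is false. If $\theta<0$, it gives $a_1<0<a_2$. Then \eqref{pair} yields $\dot b=-a_1a_2q^{-2}\sin2\theta<0$ at $\lambda^*$, although $b<0$ before $\lambda^*$. This proves the claim.

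Thus the crossing arrives at a point $P\in\Gamma$, where $Q_1=q^2$. Consequently
\begin{equation}Q_2\ \mbox{is real and}\ Q_2>q^2\ \mbox{at}\ P.\label{gap}\end{equation}
Lemma 4(a) shows that $\theta(P)<0$.

\step{Step 4: descent from $P$} From now on only $F_2$ is used. We continue it along a curve $\beta$, with arc length $s$, that consists of two pieces.

The first piece descends the equipotential from $P$ to the first zero of $\theta$, which exists by lemma 2(i). On it $\D z/\D s=-i\E^{i\theta}$. Putting $J=q^2|Q|^{-2}(a\sin\theta+b\cos\theta)$, we obtain from \eqref{odez} that
\[ \frac{\D b}{\D s}=\sin\theta+J,\qquad\frac{\D X}{\D s}=-J,\qquad\frac{\D a}{\D s}\Big|_{a=0}=\cos\theta+\frac{q^2\sin\theta}{b}. \]
Hence $a>0$, $b<0$ and $X$ increases for $s>0$.

The second piece descends the line $\Re F={\rm const}$, that is, $\D z/\D s=-i\E^{2i\theta}$. On it $\theta>0$ by lemma 2(ii), and $\D\phi/\D s=q\sin\theta>0$. So $\theta<\pi/4$. Moreover,
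\[ \frac{\D a}{\D s}=\cos2\theta-\frac{q^2a}{|Q|^2},\qquad\frac{\D X}{\D s}=-\frac{q^2b}{|Q|^2},\qquad\frac{\D h}{\D s}=\frac{q^2a}{|Q|^2}. \]
While $b<0$, it follows that $a>0$ and that $X$ and $h$ increase.

At $P$ we have $\Im F_h<0$ and $b_h<0$. So, by corollary 2, $F_2$ is admissible above the image of $\beta$ as long as $b<0$ on $\beta$. Suppose that $b\to0$ for the first time at a point of the second piece. If $a>0$ there, this contradicts lemma 4(a). If $a=0$, it contradicts lemma 4(c), because points just to the left lie above the image of $\beta$, on which $h$ increases.

Hence $a>0$, $b<0$ and $\phi>0$ on $\beta$ for all $s>0$. Along $\beta$ we have $F\to\infty$. Since $X$ and $h$ eventually increase, Gronwall's inequality shows that one of them tends to infinity. So the image of $\beta$ enters the far region, and {\it $Q=Q_\infty$ on a final part of $\beta$}.

\step{Step 5: return to the free surface} Let $\mathcal U$ be the set of pairs $(z,Q)$ with $z\in D$, $\phi>0$, $a>0$ and $b<0$. Put $\theta_+=\max(\theta,0)$ and $\theta_-=\min(\theta,0)$. On $\mathcal U$ consider the locally Lipschitz system
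\[ \dot z=i\E^{i\theta_-}Q,\qquad\dot Q=\E^{i\theta_-}(W^2-Q), \]
where the dot now denotes $\D/\D t$. Each trajectory continues a solution of \eqref{odez}, and
\begin{eqnarray*}
&&\dot\phi=q\,(a\sin\theta_+-b\cos\theta_+)>0,\qquad\dot\psi=q\,(a\cos\theta_++b\sin\theta_+),\\
&&\dot a=q^2\cos(\theta+\theta_+)-a\cos\theta_-+b\sin\theta_-,\\
&&\dot b=-q^2\sin(\theta+\theta_+)-a\sin\theta_--b\cos\theta_-.
\end{eqnarray*}
On each set $\phi\ge\phi_0>0$, the quantities $q^{\pm1}$ are bounded and $\cos(\theta+\theta_+)$ has a positive lower bound. This follows from lemmas 1 and 2(i) and from $\theta\ge-\arctan B$. Hence $Q$ is bounded along a trajectory, $a$ has a positive lower bound, and $\dot\phi+\dot\psi\ge qa$. If the trajectory stayed in $\mathcal U$ forever, then $\phi\to\infty$ and $\theta\to0$. So $\dot\psi$ would eventually exceed a positive constant, which is impossible.

Thus every trajectory ends, either on $\Gamma$ or at a zero of $b$. On $\Gamma$ we have $\dot\psi=qa>0$. Where $\theta\ge0$ we have $\dot b\le-b$, so $b$ cannot reach zero within this set. Nor can it vanish first at a zero of $\theta$: there $\dot z=ia$, and $\theta>0$ just before by corollary 1. So $\theta<0$ and $\dot b>0$ at a zero of $b$. Both exits are therefore transversal, and the end point depends continuously on the initial point.

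Call a point of $\mathcal U$ {\it good} if its trajectory ends on $\Gamma$ with $Q=q^2$. Consider a path in $\mathcal U$ along which a solution of \eqref{odez} is continued. The good points of the path form a closed set. They also form an open set. Indeed, continuation along the trajectory of a good point leads to the genuine solution, and so does continuation along the trajectories of neighbouring points of the path. Near the end point, where $\theta<0$, the genuine solution has $b<0$ in $D$. So these trajectories also end on $\Gamma$ with $Q=q^2$. Hence either all points of the path are good or none is.

By lemma 3, $(z,Q_\infty(z))\in\mathcal U$ for large $z\in D$ with $\phi>0$. This pair is good when $z$ is close to a distant point of $\Gamma$ at which $\theta<0$. By step 4, all points of $\beta$ with $s>0$ are then good. As $s\to0$, the end points of their trajectories tend to $(P,Q_2(P))$. So $Q_2(P)=q^2(P)$, contrary to \eqref{gap}. Theorem 1 is proved.

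\section{Discussion}

In hydrodynamic terms, the water behind a rectangular stern with a wetted face always forms a trough, whatever the speed. Read in the opposite direction, the theorem says that a uniform stream cannot rise monotonically to a stagnation point on a rectangular bow. This is the shape predicted by the low-speed expansion. Its leading term is obtained by putting $I=0$ in \eqref{rep}, which gives the decreasing profile $\eta=-\phi/[2(\phi+\kappa)]$.

The mechanism is overdetermination. A monotone surface can carry a wave neither at infinity nor at the point where it is still, and each of these facts selects one solution of \eqref{ode}. The shape of the hull enters through lemma 2 and steps 1 and 2, where the two solutions are forced into different quadrants along the bottom. The gap $Q_2-Q_1=\gamma\E^{-\lambda}$ then shrinks exponentially along the crossing but does not close. It plays the part of the exponentially small term of \cite{TCV}, although no small parameter is involved.

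Theorem 1 falls short of the widest reading of the conjecture in two respects. First, it does not exclude a surface that has troughs and crests near the hull and nevertheless flattens out at infinity. For such a surface lemma 2(ii) fails, and the fronts may fold. Second, the face is vertical, whereas \cite{TCV} also treats inclined faces at low speed. For these the solution coming from $O$ is not real on the face, and step 2 needs a substitute. Both questions remain open.

\end{document}
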